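\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FZ}{\mathbb{Z}}
\newcommand{\FQ}{\mathbb{Q}}
\newcommand{\FR}{\mathbb{R}}
\newcommand{\FC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A converse to the linearity criterion]{A converse to the linearity criterion for Hecke's $L$-functions of real quadratic fields}
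\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jun and Lee showed that partial Hecke $L$-values at $s=0$ vary linearly in a family of real quadratic fields $\FQ(\sqrt{f(n)})$, provided that the ideals have continued fractions with linear partial quotients and satisfy a condition on norms. We remove the condition on norms, after a splitting into residue classes independent of the character, and we prove the converse. For quadratic $f$ and any choice of ideals, linearity for all Dirichlet characters is equivalent to the condition on continued fractions. For $f$ of higher degree with the expected density of square free values, the equivalence holds when the regulator is $o(n)$ for almost all $n$. We also treat negative integers $s$, and we construct families, linear for every character of modulus $q>1$, whose discriminants grow arbitrarily fast.
\end{abstract}

\maketitle
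\tableofcontents

\section{Introduction}

This paper asks which families of real quadratic fields have partial Hecke $L$-values at $s=0$ that vary linearly with the parameter.

Let $f\in\FZ[x]$ be nonconstant, with positive leading coefficient and no repeated root. Let $\cN$ be the set of $n\ge1$ for which $f(n)>1$ is square free, and assume $\cN\neq\emptyset$. For $n\in\cN$, let $K_n=\FQ(\sqrt{f(n)})$, let $\epsilon_n>1$ be its totally positive fundamental unit, and choose any nonzero ideal $\fb_n$. For a Dirichlet character $\chi$ modulo $q$, the partial Hecke $L$-function is
$$
L(s,\chi,\fb)=\sum_{\substack{\fa\sim\fb\\ \text{integral}}}\chi(N\fa)N\fa^{-s},
$$
where $\sim$ is narrow equivalence. For $q=1$ we write $\zeta(s,\fb)$.

We call a function on $\cN$ \emph{polynomial on classes modulo $M$} if, on each residue class modulo $M$, it agrees with a polynomial for all $n\ge n_0$. When this is said of several functions, $n_0$ is the same for all of them.

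\begin{defn}
The family satisfies $(\mathrm L_d)$ if there is an $M$ such that, for all $q\geq 1$ and all $\chi$ modulo $q$, the function $L(0,\chi,\fb_n)$ is polynomial of degree at most $d$ on classes modulo $Mq$. It is {\bf linear} if it satisfies $(\mathrm L_1)$.
\end{defn}

Bir\'o \cite{Biro} discovered linearity for $f(x)=x^2+4$ and used it to prove Yokoi's conjecture. Other quadratic families followed, for instance in \cite{BKL}. Bir\'o and Granville \cite{BG} expressed the values at $s=0$ through continued fractions. Jun and Lee gave a general criterion.

\begin{thm}[Jun--Lee \cite{JL1}]\label{JL}
Suppose that $\fb_n$ is prime to $q$, that $\fb_n^{-1}=[1,\delta(n)]$, and that $\delta(n)-1$ has a purely periodic continued fraction of fixed length whose terms are linear polynomials in $\FZ[n]$. Suppose also that the norm form of $[1,\delta(n)]$ modulo $q$ depends only on $n$ modulo $q$. Then, for $n=qk+r$,
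\begin{equation}\label{AB}
L(0,\chi,\fb_n)=\frac{A_\chi(r)+kB_\chi(r)}{12q^2},\qquad A_\chi(r),B_\chi(r)\in\FZ[\chi].
\end{equation}
\end{thm}

They extended this to partial quotients of any degree in \cite{JL2}, and to $\zeta(-m,\fb_n)$ in \cite{JL3}, each time under a hypothesis on the norm form. All of these results give sufficient conditions, and we know of no earlier result on necessity.

By a \emph{period} of $\fb$ we mean the shortest period of even length of a purely periodic continued fraction $\delta-1$ such that $[1,\delta]^{-1}\sim\fb$. Since $\fb$ and its conjugate $\fb'$ have the same $L$-functions, a converse cannot distinguish them.

\begin{defn}
The family satisfies $(\mathrm P_d)$ if there is an $M$ with the following property. For each class modulo $M$ there are $a_0,\dots,a_{\ell-1}\in\FQ[x]$ of degree at most $d$ such that $(a_0(n),\dots,a_{\ell-1}(n))$ is a period of $\fb_n$ or of $\fb_n'$ for all large $n\in\cN$ in the class.
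\end{defn}

Two more conditions appear when $\deg f\ge3$.
\begin{itemize}
\item[(Sq)] The upper density of the $n$ such that $p^2\mid f(n)$ for some prime $p>y$ tends to $0$ as $y\to\infty$.
\item[(U)] $\log\epsilon_n=o(n)$ as $n\to\infty$ in $\cN$ outside a set of density zero.
\end{itemize}
Condition (Sq) is expected for every $f$. It is elementary if the irreducible factors of $f$ have degree at most $2$, and is known in degree $3$ \cite{Hooley}. Our main result is the following.

\begin{thm}[Linearity criterion and its converse]\label{main}
Let $d\ge1$.
\begin{enumerate}
\item If $\deg f\le2$, then $(\mathrm L_d)$ and $(\mathrm P_d)$ are equivalent, for every choice of the ideals $\fb_n$.
\item If $f$ has any degree and satisfies {\rm(Sq)}, then $(\mathrm P_d)$ holds if and only if both $(\mathrm L_d)$ and {\rm(U)} hold.
\end{enumerate}
\end{thm}

So for quadratic $f$, the case of the Richaud--Degert families, the continued fractions of Theorem \ref{JL} account for all linear families. The converse uses only characters of large prime modulus, and it assumes nothing about the coefficients $A_\chi$, $B_\chi$.

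\begin{cor}\label{cor}
Let $f$ be linear, or quadratic with leading coefficient not a square. Then no choice of ideals satisfies $(\mathrm L_d)$ for any $d$.
\end{cor}

We obtain the corresponding statement at negative integers as well. Its first part was anticipated in \cite{JL3}, and its second part is a converse to the main theorem there.

\begin{thm}\label{neg}
\begin{enumerate}
\item If $(\mathrm P_d)$ holds, there is an $M$ such that $L(-m,\chi,\fb_n)$ is polynomial on classes modulo $Mq$ for all $m\ge0$, all $q$ and all $\chi$ modulo $q$.
\item Suppose that $\deg f\le 2$, or that {\rm(Sq)} and {\rm(U)} hold. If the functions $\zeta(-m,\fb_n)$, $m\ge1$, are polynomial on classes modulo one fixed $M$, then $(\mathrm P_d)$ holds for some $d$.
\end{enumerate}
\end{thm}

In Theorem \ref{JL}, $f(n)$ may be any sequence of square free integers. In that generality linearity does not force polynomial continued fractions.

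\begin{thm}\label{exotic}
There are square free integers $D_n$, $n\geq0$, larger than any prescribed sequence, and ideals $\fb_n$ of $\FQ(\sqrt{D_n})$, such that \eqref{AB} holds for all $q>1$, all $\chi$ modulo $q$, all $0\le r<q$ and all $k\ge0$.
\end{thm}

If $D_n>n!$, the periods of these ideals are not given by polynomials on any infinite set of $n$.

Section 2 collects the formulas and congruences for the $L$-values that we need. Section 3 proves Theorems \ref{main} and \ref{neg}, and Section 4 proves Theorem \ref{exotic}. Section 5 describes the case left open.

\section*{Notations and conventions}

\begin{enumerate}
\item $\Gamma=\mathrm{SL}_2(\FZ)$ acts on column vectors, $T=\mat1101$ and $S=\mat0{-1}10$.
\item $[1,\delta]=\FZ+\FZ\delta$. The symbol $[a_0,a_1,\dots]$ with at least three entries is a continued fraction.
\item For $\gamma=\mat abcd$ we put $Q_\gamma(v)=\det(v,\gamma v)$. This is the form $cx^2+(d-a)xy-by^2$, of discriminant $(\tr\gamma)^2-4$.
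\item Let $K$ have discriminant $D$ and totally positive fundamental unit $\epsilon=(t+u\sqrt D)/2>1$. A \emph{norm form} of $\fb$ is $Q=N\fb\cdot N(\,\cdot\,)$, written in a basis of $\fb^{-1}$. Its fundamental automorph $\gamma_Q\in\Gamma$ is determined by $\tr\gamma_Q=t$ and $Q_{\gamma_Q}=uQ$.
\item $\cP$ is the set of primitive vectors of $\FZ^2$ modulo $-1$ and $\gamma_Q$. For $v\in\cP$ we put $y_v=D/Q(v)^2$.
\item $\FZ_3\langle t\rangle$ is the ring of power series over $\FZ_3$ whose coefficients tend to $0$, and $v_3$ is the $3$-adic valuation.
\end{enumerate}

\section{Partial Hecke $L$-function}

In this section $\fb$ is an ideal of a real quadratic field and $Q$ is a norm form of $\fb$.

\subsection{The Eisenstein cocycle}

Fix $q\ge1$ and $m\ge0$ with $(q,m)\neq(1,0)$. Let $V$ be the span of the functions $\varphi P$ on $\FZ^2$, where $\varphi$ is an even function on $(\FZ/q\FZ)^2$ and $P$ is a homogeneous polynomial of degree $2m$. If $m=0$ we require $\varphi(0)=0$. We use the following classical result of Hecke and Siegel; see \cite{Siegel}, and \cite{Sczech} for the language of cocycles.

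\begin{prop}
There is a map $\Psi:\Gamma\times V\to\FC$, linear in the second variable and depending only on $q$ and $m$, such that
\begin{align}
\Psi(gh,F)&=\Psi(g,F)+\Psi(h,F\circ g),\label{cocycle}\\
L(-m,\chi,\fb)&=\Psi(\gamma_Q,\chi(Q)Q^m).\label{siegel}
\end{align}
If $m=0$, then, with a constant $c_q\ne0$ and the Bernoulli polynomial $B_2$,
\begin{equation}\label{cusp}
\Psi(T^q,F)=c_q\sum_{0\le x,y<q}F(x,y)B_2(y/q).
\end{equation}
\end{prop}

Up to a constant, $\Psi(g,\varphi P)$ is the integral from $z_0$ to $gz_0$ of $E(z)P(z,1)\,dz$. Here $E(z)=\sum'\hat\varphi(c,d)(cz+d)^{-2m-2}$ is the holomorphic Eisenstein series attached to the finite Fourier transform of $\varphi$. Formula \eqref{cusp} computes its constant term.

For $q=1$ and $k\ge2$, the functional equation gives
\begin{equation}\label{moment}
\zeta(1-k,\fb)=\kappa_kD^{k-1/2}\sum_{v\in\cP}Q(v)^{-k},
\end{equation}
where $\kappa_k\neq0$ depends only on $k$. The sum is at most $2\zeta_K(2)\le2\zeta(2)^2$ in absolute value. In particular $|\zeta(1-k,\fb)|\ll_kD^k$.

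By \eqref{cocycle}, we have $\Psi(T^{a+q},F)-\Psi(T^a,F)=\Psi(T^q,F\circ T^a)$. The right side is polynomial in $a\in\FZ$ on each class modulo $q$. Hence so is $\Psi(T^a,F)$. If $m=0$, then $F\circ T^q=F$, and writing $T^{a+q}=T^qT^a$ gives
\begin{equation}\label{slope}
\Psi(T^{a+q},F)-\Psi(T^a,F)=\Psi(T^q,F).
\end{equation}

\subsection{Continued fractions}

Let $(a_0,\dots,a_{\ell-1})$ be a period of $\fb$, extended periodically to all indices. We recall the standard reduction theory. Put
\begin{equation}\label{word}
\gamma=T^{a_0}\cdot ST^{-a_1}S^{-1}\cdot T^{a_2}\cdots ST^{-a_{\ell-1}}S^{-1}.
\end{equation}
Dividing $Q_\gamma$ by the gcd of its coefficients gives a norm form $Q$ of $\fb$, and $\gamma_Q=\gamma$. Define vectors $w_i$, $i\in\FZ$, by $w_{-1}=(0,1)$, $w_0=(1,0)$ and $w_{i+1}=a_iw_i+w_{i-1}$. Then $w_0,\dots,w_{\ell-1}$ are distinct in $\cP$. The integer $c_i=Q(w_i)$ has sign $(-1)^i$, and
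\begin{equation}\label{height}
\sqrt D/|c_i|=a_i+[0,a_{i+1},a_{i+2},\dots]+[0,a_{i-1},a_{i-2},\dots].
\end{equation}
Let $h_i$ be the product of the factors that precede $T^{\pm a_i}$ in \eqref{word}. Its first column is $w_i$.

\begin{prop}\label{universal}
Fix $\ell$, $\chi$ and $m$. On each residue class modulo $q$ of the $a_i$ and of the three coefficients of $Q$, the value $L(-m,\chi,\fb)$ is a polynomial in these $\ell+3$ integers. For $m=0$ this polynomial is of degree at most one in the $a_i$ and is free of the other variables. For $m=0$ and $q>1$ it is
\begin{equation}\label{zero}
\frac1q\sum_{i=0}^{\ell-1}(-1)^ia_i\Psi(T^q,\chi\circ Q\circ h_i)+\text{constant}.
\end{equation}
\end{prop}

\begin{proof}
If $(q,m)=(1,0)$, this is Meyer's formula $12\zeta(0,\fb)=\sum(-1)^ia_i$, the case $q=1$ of \cite[\S2]{JL1}. Otherwise expand \eqref{siegel} along \eqref{word} by means of \eqref{cocycle}. Each term is $\Psi(g,\chi(Q\circ h)(Q\circ h)^m)$, where $g$ is $S^{\pm1}$ or $T^{\pm a_i}$, and the entries of $h$ are integer polynomials in the $a_j$. The function $\chi(Q\circ h)$ depends only on the residues, and the coefficients of $(Q\circ h)^m$ are polynomials in our variables. Now use the linearity of $\Psi$, the behavior of $\Psi(T^a,F)$ found above, and \eqref{slope}.
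\end{proof}

\begin{lem}\label{atoms}
The sum of $y_v$ over $v\in\cP\setminus\{w_0,\dots,w_{\ell-1}\}$ is $O(\ell)$, and $\prod_{v\in\cP}(1+y_v)\le\epsilon^{O(1)}$. The implied constants are absolute.
\end{lem}

\begin{proof}
Any other element of $\cP$ has a representative in the open cone spanned by $w_{i-1}$ and $w_{i+1}$, for some $0\le i<\ell$. So $v=\alpha w_{i-1}+\beta w_i$, where $\beta$ and $\beta'=a_i\alpha-\beta$ are positive integers. As a polynomial in $\beta$, the value $Q(v)$ has leading coefficient $c_i$, and it has the opposite sign at $\beta=0$ and at $\beta=a_i\alpha$. Hence $|Q(v)|\ge|c_i|\beta\beta'$, and \eqref{height} gives $y_v\le(a_i+2)^2/(\beta\beta')^2$.

Since $a_i\mid\beta+\beta'$, the larger of $\beta,\beta'$ is at least $a_i/2$, and it lies in a class modulo $a_i$ determined by the smaller. So each cone contributes $O(1)$.

Finally, $\epsilon$ is the product of the $\ell$ complete quotients. The $i$-th exceeds $a_i$, and two consecutive ones have product greater than $2$. Thus $\prod a_i\le\epsilon$ and $\ell\ll\log\epsilon$. As $1+y_{w_i}\le10a_i^2$, the second claim follows.
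\end{proof}

\subsection{Congruences}

We use the following consequences of the theorem of Coates--Sinnott and Deligne--Ribet \cite{CS,DR}. Let $p$ be a prime and let $c>1$ be an integer prime to $p$. Then $(1-c^{2k})\zeta(1-k,\fb)\in\FZ_p$ for $k\geq2$. There is a $\FZ_p$-valued measure $\mu_\fb$ on $\FZ_p^\times$ such that, for $k\ge1$ and $\chi$ modulo $p$,
\begin{equation}\label{measure}
\int\chi(y)y^{k-1}\,d\mu_\fb=(1-\chi(c)^2c^{2k})L(1-k,\chi,\fb).
\end{equation}
Also, the $p$-adic $L$-function of a nontrivial character of the narrow class group has no pole at $s=1$. From now on $\mu_\fb$ is taken with $p$ odd and $c=2$.

\begin{lem}\label{padic}
Let $k\ge2$.
\begin{enumerate}
\item $(4^k-1)(9^k-1)\zeta(1-k,\fb)$ is an integer.
\item $\int y^{k-1}d\mu_\fb\equiv(1-4^k)\zeta(1-k,\fb)\pmod{p^{k-1}}$.
\item If $p>9^k$ and $\tau$ is the Teichm\"uller character modulo $p$, then $L(0,\tau^{k-1},\fb)\equiv\zeta(1-k,\fb)\pmod p$ in $\FZ_p$.
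\item With $\chi_D$ the Kronecker character,
$$\int y^{-1}d\mu_\fb=\pm2\log_p(2)\Big(1-\frac1p\Big)\Big(1-\frac{\chi_D(p)}p\Big)\frac{\log_p\epsilon}{\sqrt D}.$$
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $c=2$ at odd primes and $c=3$ at $p=2$. For (2), let $\chi_0$ be principal modulo $p$. Then $L(1-k,\chi_0,\fb)-\zeta(1-k,\fb)$ is a sum of terms $\pm N\fd^{k-1}\zeta(1-k,\fb\fd^{-1})$ with $(1)\neq\fd\mid(p)$. Part (3) follows from (2) and \eqref{measure}, because $\tau(y)\equiv y$ and $1-4^k$ is a unit.

For (4), let $k=(p-1)p^j$ and $j\to\infty$ in \eqref{measure}, with $\chi=\chi_0$. The factor $1-4^k$ tends to $0$. Hence $\sum_\fb\psi(\fb)\int y^{-1}d\mu_\fb=0$ for every nontrivial character $\psi$ of the narrow class group, and the integral does not depend on $\fb$. Its sum over the $h^+$ classes is $2\log_p(2)$ times the residue of $\zeta_p(s)L_p(s,\chi_D)$ at $s=1$. By Leopoldt's formula \cite[Theorem 5.24]{Wa}, that residue is $\pm(1-1/p)(1-\chi_D(p)/p)h^+\log_p\epsilon/\sqrt D$.
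\end{proof}

\section{Proof of the main theorem}

\subsection{Plan of the proof}

The implication $(\mathrm P_d)\Rightarrow(\mathrm L_d)$ follows quickly from Section 2. The converse has four steps.
\begin{enumerate}
\item[I.] Congruences show that $(\mathrm L_d)$ makes every $\zeta(1-k,\fb_n)$ polynomial in $n$.
\item[II.] These polynomials make $\log_3\epsilon_n$ vary $3$-adically analytically. Under (U), $\epsilon_n$ then has polynomial size infinitely often.
\item[III.] The same polynomials give the power sums of the positive numbers $y_v$. Positivity bounds the length of the period for all $n$.
\item[IV.] The large $y_v$, and with them the partial quotients, are recovered from the power sums.
\end{enumerate}

We record what the usual square free sieve gives under (Sq). Let $W$ be such that $p\mid W$ implies $p^2\mid W$. Take a class modulo $W$ on which $p^2\nmid f(n)$ for all $p\mid W$. Then the relative density of $\cN$ in this class is
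\begin{equation}\label{sieve}
\prod_{p\nmid W}\big(1-\rho(p^2)/p^2\big)>0,
\end{equation}
where $\rho(p^2)$ is the number of roots of $f$ modulo $p^2$. For large $p$ there are at most $\deg f$ such roots, and they are distinct modulo $p$. In particular $\cN$ has positive density in each progression that it meets.

\subsection{Sufficiency}

\begin{lem}\label{content}
Let $a_0,\dots,a_{\ell-1}\in\FQ[x]$, with $\ell$ even. There is an $M$ with the following property. If a class $r+M\FZ$ contains infinitely many $n$ for which all $a_i(n)$ are positive integers, then for large $n=r+Mk$ the $a_i(n)$, and the coefficients of the primitive form attached to them by \eqref{word}, are given by polynomials in $\FZ[k]$.
\end{lem}

\begin{proof}
After passing to classes modulo a common denominator, we may assume $a_i\in\FZ[x]$. Write the coefficients of $Q_\gamma$ as $GA$, $GB$, $GC$, where $G,A,B,C\in\FZ[x]$, the polynomial $G$ is eventually positive, and $A,B,C$ are coprime in $\FQ[x]$. Some $\FZ[x]$-combination of $A,B,C$ is a positive integer $R$. So $\gcd(A(n),B(n),C(n))$ divides $R$ and depends only on $n$ modulo $R$. Now pass to classes modulo $R$.
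\end{proof}

Lemma \ref{content} and Proposition \ref{universal} prove Theorem \ref{neg}(1), and they show that $(\mathrm P_d)$ implies $(\mathrm L_d)$. Moreover $(\mathrm P_d)$ implies (U), because $\epsilon_n<\tr\gamma$ has polynomial growth.

\subsection{From $s=0$ to the negative integers}

Assume (Sq) until further notice. We may take $4\mid M$. We fix a class $R$ modulo $M$ containing infinitely many elements of $\cN$, and let $n$ run over $\cN\cap R$ with $n\geq n_0$. The discriminant of $K_n$ is then a polynomial $D(n)$, equal to $f(n)$ or $4f(n)$.

The next lemma is in the spirit of the theorems of Hall and Ruzsa on pseudo-polynomials \cite{Hall,Ruzsa}. The filling of gaps is modelled on the self-correction of polynomials in \cite{RS}.

\begin{lem}\label{rigid}
Let $a(n)$ be integers with $|a(n)|\ll n^C$, where $C$ is a positive integer. Suppose that for every large prime $p$ there is a function $\alpha_p:R\to\FF_p$ such that $a(n)\equiv\alpha_p(n)$, and such that $\alpha_p(n_1+Mpt)$ is a polynomial in $t$ of degree at most $d$ for each $n_1\in R$. Then $a(n)$ is a polynomial in $n$.
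\end{lem}

\begin{proof}
Put $e=d+1$ and $H=2C+2$, and let $\eta>0$ be small in terms of $e$ and $H$. By \eqref{sieve}, there is a progression $r'+W\FZ\subset R$, with $r'\ge n_0$, such that
$$\cG=\{t\ge1:r'+Wt\in\cN\}$$
has density at least $1-\eta$, and has relative density at least $1-\eta$ in every class modulo every prime $p\nmid W$. We regard $a$ and $\alpha_p$ as functions of $t$. Take $p_0>W$ such that $\alpha_p$ exists for all $p>p_0$. Let $\nabla_h$ be the $e$-th power of the difference operator with step $h$. Then $\nabla_h\alpha_p=0$ whenever $p\mid h$.

\emph{Filling the gaps.} Let $X_0$ be a large constant. Fix $t\ge1$ and put $X_i=X_0+t+i$. We choose integers $h_i\in(X_i,2X_i]$, $i=1,2,\dots$, so that:
\begin{enumerate}
\item[(a)] $t+\sum_{\nu=\max(1,i-H)}^ij_\nu h_\nu\in\cG$ whenever $0\le j_\nu\le e$ and $j_i\ne0$;
\item[(b)] $h_i$ has a square free divisor greater than $X_i^{1/2}$ which is prime to $\Pi_i$, the product of the primes up to $p_0$ and of the (at most $H$) steps $h_\nu$ with $i-H\le\nu<i$;
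\item[(c)] every prime $p>p_0$ divides some $h_i$.
\end{enumerate}
Condition (a) excludes $O_{e,H}(\eta X_i)$ values of $h_i$, hence fewer than $X_i/2$. For (b), let $h^*$ be the largest square free divisor of $h$ prime to $\Pi_i$. The mean of $\log(h/h^*)$ over $(X_i,2X_i]$ is
$$O\Big(1+\sum_{p\mid\Pi_i}\frac{\log p}p\Big)=O(\log\log X_i).$$
So (b) excludes $o(X_i)$ values. When $i$ is large in terms of $p$, the same count works among the multiples of $p$, since $\cG$ has density at least $1-\eta$ in each class modulo $p$. Thus (c) can be arranged too.

Let $I$ be a set of $H$ or $H+1$ consecutive indices with least element $i$. In $(\prod_{\nu\in I}\nabla_{h_\nu})a(t)$, the term $a(t)$ has coefficient $\pm1$, and all other terms are defined by (a). Let $A_I$ be the integer which makes this expression vanish when put in place of $a(t)$. Then $A_I=O(X_i^C)$. Also $A_I\equiv\alpha_p(t)$ for each $p>p_0$ dividing some $h_\nu$ with $\nu\in I$.

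If $I\subset I'$ have $H$ and $H+1$ elements, then by (b) $A_I\equiv A_{I'}$ modulo an integer greater than $X_i^{C+1}$. So $A_I=A_{I'}$. Hence all $A_I$ have a common value $\tilde a(t)=O((X_0+t)^C)$. By (c), $\tilde a(t)\equiv\alpha_p(t)$ for all $p>p_0$. In particular $\tilde a=a$ on $\cG$.

\emph{The extension is a polynomial.} Let $X$ be large and take two disjoint sets of $H$ primes in $(X,2X]$. For each set form $\prod_p\nabla_p\,\tilde a(t)$, with $t\le(2eH+1)X$. This is $O(X^C)$ and is divisible by $\prod p>X^H$, so it vanishes. The two polynomials $\prod_p(z^p-1)^e$ have gcd $(z-1)^{eH}$. B\'ezout's identity, with cofactors of degree at most $2eHX$, shows that the $eH$-th difference of $\tilde a$ vanishes for $t\le X$. As $X$ is arbitrary, $a(n)$ agrees with some $g\in\FQ[x]$ at the points of $\cG$.

\emph{Returning to $R$.} Let $n_1\in\cN\cap R$ with $n_1\ge n_0$, and let $p$ be large. Then $\alpha_p(n_1+Mpt)-g(n_1)$ is a polynomial in $t$ over $\FF_p$ of degree at most $d$. By \eqref{sieve}, the points of $\cG$ provide at least $p-\deg f$ distinct zeros. So it vanishes, and $a(n_1)\equiv g(n_1)\pmod p$. Therefore $a(n_1)=g(n_1)$.
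\end{proof}

\begin{prop}\label{stepI}
If $(\mathrm L_d)$ holds, there are $P_k\in\FQ[x]$ such that
\begin{equation}\label{Pk}
\zeta(1-k,\fb_n)=P_k(n)\qquad(k\ge2,\ n\in\cN\cap R,\ n\ge n_0).
\end{equation}
\end{prop}

\begin{proof}
Fix $k$ and put $a(n)=(4^k-1)(9^k-1)\zeta(1-k,\fb_n)$. This is an integer of polynomial growth. Let $p$ be large and embed the values of the characters modulo $p$ in $\FQ_p$. On a class $n=n_1+Mpt$, the value $L(0,\tau^{k-1},\fb_n)$ is a polynomial $\lambda(t)$ of degree at most $d$ over $\FQ_p$. By Lemma \ref{padic}(3) and \eqref{sieve}, $\lambda(t)\in\FZ_p$ for values of $t$ in more than $d$ classes modulo $p$. Hence $\lambda\in\FZ_p[t]$. The reductions of the polynomials $(4^k-1)(9^k-1)\lambda$ define a function $\alpha_p$ as in Lemma \ref{rigid}.
\end{proof}

The next two subsections use \eqref{Pk} in place of $(\mathrm L_d)$. Note that $\deg P_k\le k\deg f$ by \eqref{moment}.

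\subsection{The fundamental unit}

Fix $n_1\in\cN\cap R$ with $n_1\ge n_0$. The estimate for binomial polynomials in the next proof is Amice's \cite{Amice}.

\begin{lem}\label{analytic}
There are $h\ge0$ and $\Theta\in\FZ_3\langle t\rangle$ such that $\epsilon_n^{24}+\epsilon_n^{-24}=\Theta(t)$ whenever $n=n_1+9M^23^ht\in\cN$ and $t\geq0$.
\end{lem}

\begin{proof}
Take $p=3$ and put $G(n)=\int y^{-1}d\mu_{\fb_n}$. For $j\ge1$ let
$$E_j(z)=\sum_{i=j}^{2j-1}\binom{2j-1}iz^i(1-z)^{2j-1-i}.$$
It is divisible by $z^j$, and $E_j-1$ is divisible by $(1-z)^j$. So $y^{-1}E_j(y^2)\equiv y^{-1}\pmod{3^j}$ on $\FZ_3^\times$, and the left side is an integer combination of the $y^{k-1}$ with $2j\le k<4j$.

Write $n=n_1+9M^2u$. By Lemma \ref{padic}(2) and \eqref{Pk}, there is $g_j\in\FQ[u]$ of degree at most $4j\deg f$ such that $G(n)\equiv g_j(u)\pmod{3^j}$. By \eqref{sieve}, the $u$ with $n\in\cN$ are dense in $\FZ_3$. Hence $g_1$ and $3^{-j}(g_{j+1}-g_j)$ map $\FZ_3$ to $\FZ_3$, and they are $\FZ_3$-combinations of the polynomials $\binom ui$.

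The coefficients of $\binom{3^ht}i$, as a polynomial in $t$, have valuation at least
$$-\sum_{l>h}\lfloor i/3^l\rfloor\ge-\frac{i}{2\cdot3^h}.$$
Choose $3^h\ge4\deg f$ and put $u=3^ht$. Then $g_1\in\FZ_3[t]$, and the coefficients of $g_{j+1}-g_j$ have valuation at least $(j-1)/2$. So the $g_j$ converge in $\FZ_3\langle t\rangle$, and their limit interpolates $G(n)$.

On our progression, the factor in front of $\log_3\epsilon_n/\sqrt{D(n)}$ in Lemma \ref{padic}(4) is constant up to sign, and its valuation is $0$ or $-1$. Thus $(\log_3\epsilon_n)^2$ is interpolated by some $\Xi\in\FZ_3\langle t\rangle$. Since $\epsilon_n^{24}\equiv1\pmod3$, we may take $\Theta=2\sum_{j\ge0}24^{2j}\,\Xi^j/(2j)!$.
\end{proof}

We now use an auxiliary function, as is usual for arithmetic functions of slow growth (compare \cite{PZ}).

\begin{prop}\label{stepII}
If {\rm(U)} holds, there is a $C$ such that $\epsilon_n\le n^C$ for infinitely many $n\in\cN\cap R$.
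\end{prop}

\begin{proof}
Put $t=3^lu$ in Lemma \ref{analytic}. Let $\cU$ be the set of $u\ge1$ such that $n$ lies in $\cN$ and outside the exceptional set of (U). By \eqref{sieve}, $\cU$ has a density $\rho>0$ which does not depend on $l$. Fix $l$ with $(l-4)\rho\ge100$. For $u\in\cU$, the number $\theta(u)=\Theta(3^lu)$ is a positive integer, and $\log\theta(u)=o(u)$.

Let $X$ be large, let $Z=|\cU\cap[1,X]|$, and let $A=\lceil3Z/4\rceil$. We look for integer combinations $U_0,U_1$ of the $\binom ui$, $0\le i<A$, such that
$$\Phi(u)=U_1(u)\theta(u)-U_0(u)$$
vanishes on $\cU\cap[1,X]$. These are $Z$ equations in $2A$ unknowns, with coefficients at most $4^X$. Siegel's lemma gives a nonzero solution whose entries are at most $(2A\cdot4^X)^2\le32^X$ in absolute value.

Suppose that $\Phi$ vanishes on $\cU\cap[1,Y]$ for some $Y\ge X$. This set has $Z'\ge\rho Y/2$ elements, and $A\le4Z'/5$. As a function of $t$, $3^{(l+1)A}\Phi$ lies in $\FZ_3\langle t\rangle$ and has $Z'$ zeros in $3^l\FZ$. Dividing by the corresponding linear factors keeps it in $\FZ_3\langle t\rangle$. So for every integer $u$,
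$$v_3(\Phi(u))\ge lZ'-(l+1)A\ge(l-4)Z'/5\ge10Y.$$
For $u\in\cU\cap[1,2Y]$, the value $\Phi(u)$ is an integer with
$$|\Phi(u)|\le32^X2^{2Y}(2^{2Y}+1)<3^{10Y}.$$
It is therefore zero. By induction $\Phi$ vanishes on $\cU$. Then $U_1\ne0$, and $\theta=U_0/U_1$ at all large points of $\cU$.
\end{proof}

\subsection{The period}

List the numbers $y_v$, $v\in\cP$, of $\fb_n$ as $y_1\ge y_2\ge\cdots$. By \eqref{moment} and \eqref{Pk},
$$\sum_iy_i^k=\kappa_{2k}^{-1}P_{2k}(n)D(n)^{1/2-k}\qquad(k\ge1).$$
By Newton's identities, every elementary symmetric function of $y_1^K,y_2^K,\dots$, for any $K\ge1$, is given by an element of $\FR(n)[\sqrt{D(n)}]$.

\begin{prop}\label{stepIII}
Assume {\rm(U)}. The length of a period of $\fb_n$ is bounded on $\cN\cap R$. There is a $J\ge1$ such that $y_J\gg n^{1/2}$ and $\sum_{i>J}y_i=O(1)$.
\end{prop}

\begin{proof}
Let $e_j>0$ be the $j$-th elementary symmetric function of the $y_i$, with $e_0=1$. By the remark above, $e_j\asymp n^{d_j}$ for some $d_j\in\frac12\FZ$. By Lemma \ref{atoms} and Proposition \ref{stepII}, there are a $C'$ and infinitely many $n$ for which $e_j\le\prod(1+y_i)\le n^{C'}$ for all $j$. So all $d_j\le C'$, and there is a least $J\ge0$ with $d_{J+1}\le d_J$.

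Put $\sigma_j=\sum_{i\ge j}y_i$. Then
$$e_{j-1}\sigma_j/j\le e_j\le e_{j-1}\sigma_j.$$
For the first inequality, write $je_j=\sum_{|I|=j-1}\prod_{i\in I}y_i\sum_{i\notin I}y_i$. For the second, note that the largest element of a set of $j$ indices is at least $j$.

Hence $\sigma_{J+1}=O(1)$. Since $y_{w_i}>1$ by \eqref{height}, the length is at most $J+O(1)$. If $J$ were $0$, the partial quotients would also be bounded, and so would $D(n)$. Thus $J\geq1$. By the minimality of $J$ we have $\sigma_J\gg n^{1/2}$, and so $y_J\gg n^{1/2}$.
\end{proof}

\begin{prop}\label{stepIV}
Assume {\rm(U)}. There are finitely many tuples of polynomials in $\FQ[x]$ such that, for every large $n\in\cN\cap R$, one of them evaluates to a period of $\fb_n$.
\end{prop}

\begin{proof}
Fix an integer $K>J\deg f$. For $j\le J$, Proposition \ref{stepIII} shows that the $j$-th elementary symmetric function of all the $y_i^K$ equals that of $y_1^K,\dots,y_J^K$ times $1+O(n^{-K/2})$. So $\prod_{i\le J}(z-y_i^K)$ is approximated, coefficient by coefficient and with this relative error, by a polynomial over $\FR(n)[\sqrt{D(n)}]$.

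We apply Ostrowski's theorem on relative continuity of roots \cite{Os}: if the coefficients of a polynomial of degree $J$ with nonzero roots are multiplied by factors $1+O(\eta)$, with $\eta$ small, then its roots, suitably ordered, are multiplied by factors $1+O_J(\eta^{1/J})$. The ordered absolute values of the roots of the approximating polynomial are semialgebraic functions of $n$, so they have Puiseux expansions at infinity. Since $\sqrt{y_i}\ll n^{(\deg f)/2}$, we obtain
$$\sqrt{y_i}=g_i(n)+o(1)\qquad(1\le i\le J),$$
where $g_i$ is a finite real combination of nonnegative rational powers of $n$.

Choose a period of each $\fb_n$. By Lemma \ref{atoms}, for large $n$ the numbers $y_1,\dots,y_J$ belong to $J$ of the vectors $w_i$, and the other partial quotients are bounded. Define the \emph{type} of $n$ to consist of the length $\ell$, the positions of $y_1,\dots,y_J$, and the values of the other partial quotients. There are finitely many types.

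Along one type, each of the two continued fractions in \eqref{height} converges, since it consists of fixed terms followed by a term tending to infinity. So along a type, the partial quotient belonging to $y_i$ equals $g_i(n)+\text{constant}+o(1)$.

Some type has positive upper density. Along it $g_i(n)$ converges modulo $1$, so the sequence $g_i(n)$ is not uniformly distributed modulo $1$. A finite sum of positive powers of $n$ is uniformly distributed unless it lies in $\FQ[n]$ (Weyl and van der Corput; see \cite{Bo}). Hence $g_i^*=g_i-g_i(0)\in\FQ[x]$ for every $i\le J$.

Now take any infinite type. The difference between the partial quotient belonging to $y_i$ and $g_i^*(n)$ has bounded denominator and converges. It is therefore eventually constant.
\end{proof}

\subsection{End of the proof}

\begin{prop}\label{pattern}
Assume {\rm(Sq)} and {\rm(U)}, and assume \eqref{Pk} on every class modulo $M$. Then $(\mathrm P_{d})$ holds for some $d$.
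\end{prop}

\begin{proof}
Let $M'$ be a multiple of $M$ that serves in Lemma \ref{content} for all the tuples of Proposition \ref{stepIV}. Take a class modulo $M'$ containing infinitely many elements of $\cN$, and a tuple $(a_i)$ that gives a period of $\fb_n$ for infinitely many of them.

For all large $n$ in the class, the $a_i(n)$ are positive integers. They do not form a repetition of a shorter word of even length, since this would be a polynomial identity. The discriminant of the attached primitive form $\tilde Q_n$ is a polynomial which equals $D(n)$ infinitely often, hence identically. So for all large $n\in\cN$ in the class, $(a_i(n))$ is a period of an ideal $\tilde\fb_n$ of $K_n$.

By Proposition \ref{universal}, $\zeta(1-k,\tilde\fb_n)$ is a polynomial in $n$ for all these $n$ and all $k\geq2$. It equals $P_k(n)$ infinitely often, hence identically. By \eqref{moment}, the values of $\tilde Q_n$ and of a norm form of $\fb_n$ at primitive vectors have the same sums of $(-k)$-th powers for all $k\ge2$. Letting $k\to\infty$ through even and through odd values shows that the two forms take the same values, with multiplicity. The class of $\fb_n$ contains an ideal of prime norm, so the class of $\tilde\fb_n$ contains an ideal of the same norm. Therefore $\tilde\fb_n\sim\fb_n$ or $\tilde\fb_n\sim\fb_n'$.
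\end{proof}

It remains to control the degree. The character sum below appears in \cite{BG}.

\begin{lem}\label{degree}
Assume {\rm(Sq)}. If $(\mathrm L_d)$ and $(\mathrm P_{d'})$ hold, then $(\mathrm P_d)$ holds.
\end{lem}

\begin{proof}
Take a modulus $M$ that serves for both conditions and for Lemma \ref{content}. Suppose that, on a class containing infinitely many elements of $\cN$, the largest degree of the $a_i$ is $d_1>d$. Let $\alpha_i\ge0$ be the coefficient of $x^{d_1}$ in $a_i$. Fix a large $n_1\in\cN$ in the class, and take $D$, $Q$, $h_i$, $c_i$ at $n_1$. Let $p$ be a large prime and let $\chi$ be a character modulo $p$ with $\chi^2\neq1$. Completing the square gives
$$\sum_{x\bmod p}\chi(Q\circ h_i(x,y))=\chi^2(y)\,\bar\chi(4c_i)\sum_{z\bmod p}\chi(z^2-D).$$
The last sum is a root of unity times a Jacobi sum, so it is not zero. Also $\sum_y\chi^2(y)B_2(y/p)\ne0$, because $L(-1,\chi^2)\neq0$.

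Infinitely many $n\in\cN$ satisfy $n\equiv n_1\pmod{Mp}$. By \eqref{cusp} and \eqref{zero}, the coefficient of $n^{d_1}$ in $L(0,\chi,\fb_n)$ on this class is a nonzero multiple of $\sum_i(-1)^i\alpha_i\bar\chi(c_i)$. So this sum vanishes whenever $\chi^2\ne1$. Hence the function
$$c\mapsto\sum_{c_i\equiv c}(-1)^i\alpha_i$$
on $\FF_p^\times$ is constant on the squares and on the non-squares. It is not zero, since $p>2\max|c_i|$ and $c_i$ has sign $(-1)^i$. But it is supported on at most $\ell<(p-1)/2$ points, a contradiction.
\end{proof}

\begin{lem}\label{quadratic}
If $\deg f\le2$, then {\rm(Sq)} and {\rm(U)} hold.
\end{lem}

\begin{proof}
If $n\le X$ and $p^2\mid f(n)\neq0$, then $p\ll X$. So the number of $n\le X$ counted in (Sq) is $O(X/y+X/\log X)$.

For (U), the class number formula and genus theory give
$$\log\epsilon_n=\sqrt{D}\,L(1,\chi_D)/h^+,\qquad h^+\ge2^{\omega(D)-1},$$
where $\omega$ counts prime factors. By \cite[Proposition 2.2]{GS}, all but $O(Y^{1/3})$ fundamental discriminants $D\le Y$ satisfy $L(1,\chi_D)\ll\log\log Y$. We use this with $Y\asymp X^2$. By Tur\'an's theorem \cite{Turan}, $\omega(f(n))\ge\frac12\log\log X$ for all but $o(X)$ integers $n\le X$. Hence, for all but $o(X)$ elements $n\in\cN\cap(X/2,X]$,
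$$\log\epsilon_n\ll n\log\log n/(\log n)^{(\log2)/2}=o(n).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{neg}]
Sufficiency was proved in \S3.2. Under (Sq), (U) and $(\mathrm L_d)$, Propositions \ref{stepI} and \ref{pattern} and Lemma \ref{degree} give $(\mathrm P_d)$. This proves Theorem \ref{main}(2), and part (1) follows by Lemma \ref{quadratic}. Theorem \ref{neg}(2) follows from Proposition \ref{pattern} and Lemma \ref{quadratic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Under $(\mathrm P_d)$, on a suitable class, the trace of \eqref{word} is a nonconstant $t\in\FQ[x]$, and $t^2-4=u^2D$ with $u\in\FQ[x]$. So $f$ has even degree and square leading coefficient.
\end{proof}

\section{Linear families outside the criterion}

In this section we prove Theorem \ref{exotic}. A \emph{linear word} is a product $W(x)\in\mathrm{SL}_2(\FZ[x])$ of elements of $\Gamma$ and of matrices $T^{\alpha x+\beta}$ with $\alpha,\beta\in\FZ$. Let $m=0$, $q>1$ and $F\in V$. By \eqref{cocycle} and \eqref{slope}, $\Psi(W(n),F)$ is linear in $n$ on each class modulo $q$.

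We shall alter a linear word infinitely often without changing the values it has already taken. This is done with nested commutators, as in the familiar construction of Brunnian links.

Fix $n\ge1$. Let $\cW$ be the group of linear words $w\equiv1\pmod6$ with $w(0)=\dots=w(n-1)=1$. Then $\Lambda=\{w(n):w\in\cW\}$ is a normal subgroup of $\Gamma$. For $p>n$ let $G_p=\mathrm{SL}_2(\FZ/p^2\FZ)$. For $p\le n$ let $G_p$ be the kernel of $\mathrm{SL}_2(\FZ/p^2\FZ)\to\mathrm{SL}_2(\FF_p)$.

\begin{lem}\label{approx}
For any finite set of primes $p>\max(3,n/2)$, the image of $\Lambda$ modulo $\prod p^2$ contains $\prod G_p$.
\end{lem}

\begin{proof}
For $0\le j<n$, let $\cW_j$ be generated by the $\Gamma$-conjugates of $T^{6(x-j)}$. The iterated commutator of $\cW_0,\dots,\cW_{n-1}$ lies in $\cW$.

Put $x=n$ and reduce modulo $\prod p^2$. By the Chinese remainder theorem, the image of $\cW_j$ is the product of the normal closures of $T^{6(n-j)}$ in the groups $\mathrm{SL}_2(\FZ/p^2\FZ)$. Such a closure is the whole group, unless $n-j=p$, when it is the kernel of reduction. Now $T^{3a}$ is the commutator of $\mathrm{diag}(2,1/2)$ and $T^a$. So the whole group is perfect, and its commutator with the kernel is the kernel. The lemma follows.
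\end{proof}

\begin{prop}\label{construct}
There are linear words $W_0,W_1,\dots$ such that the matrices $\gamma_n=W_n(n)$ have the following properties.
\begin{enumerate}
\item $W_n(j)=\gamma_j$ for $0\le j\le n$, and $W_n\equiv\gamma_0\pmod6$.
\item $\gamma_n\equiv\gamma_{n-p}\pmod{p^2}$ for all primes $5\le p\le n$.
\item $t_n=\tr\gamma_n\equiv3\pmod6$ is as large as we please, and $t_n^2-4$ is square free.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W_0=\gamma_0=\mat{t_0}{-1}10$, with $t_0$ as in (3). Suppose that $W_{n-1}$ is given, and put $g=W_{n-1}(n)$. We need to find $\gamma_n\in g\Lambda$ satisfying (2) and (3), for then $W_n=W_{n-1}w$ will do for a suitable $w\in\cW$.

Every element of $g\Lambda$ is the value at $n$ of a matrix over $\FZ[x]$ taking the values $\gamma_0,\dots,\gamma_{n-1}$ at $0,\dots,n-1$. So it is congruent to $\gamma_{n-p}$ modulo $p$ for $p\le n$. For $5\le p\le n/2$, it is congruent to $2\gamma_{n-p}-\gamma_{n-2p}\equiv\gamma_{n-p}$ modulo $p^2$.

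By Lemma \ref{approx}, there is $B=\mat{a'}{b'}{c'}{d'}\in\Lambda$ with $c'\ne0$ and with trace $t_B\ne\pm2$. Let $\Sigma$ be the set of primes $p\ge5$ that are at most $n$ or divide $c'(t_B^2-4)$, and put $N=6\prod_{p\in\Sigma}p^2$. By Lemma \ref{approx} again, there is $\gamma\in g\Lambda$ satisfying (2) and congruent to $\gamma_0$ modulo $p^2$ for the $p\in\Sigma$ with $p>n$. Then $(\tr\gamma)^2-4$ is not divisible by $p^2$ for any $p\mid N$.

Put $A_0=\gamma B^{-1}$. Its trace $t_A$ is $3$ modulo $6$, so $Q_{A_0}$ is indefinite. For $k\in\Gamma$ with $k\equiv1\pmod N$, write $A=k^{-1}A_0k=\mat abcd$. Then $c$ is the value of $Q_{A_0}$ at the first column of $k$. The primitive vectors in a given primitive residue class meet every open cone, arbitrarily far from the origin. So we can choose $k$ such that:
\begin{itemize}
\item $cc'<0$, and $|c|$ is large in terms of $t_A$ and $B$;
\item $p\nmid c$ for each prime $p\nmid N$ with $p\mid t_A^2-4$ and $A_0\not\equiv\pm1\pmod p$.
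\end{itemize}

For $z\in N\FZ$, the matrix $kAT^zBT^{-z}k^{-1}$ lies in $g\Lambda$ and is congruent to $\gamma$ modulo $N$. Its trace is
$$t(z)=\tr(AB)+\big(c'(a-d)-c(a'-d')\big)z-cc'z^2.$$
The discriminant of $t(z)\mp2$ is
$$c^2(t_B^2-4)+2cc'(t_At_B\mp4)+c'^2(t_A^2-4),$$
which is not zero. So $t(z)^2-4$ has no repeated root.

Let $p\nmid N$, so that $p\ge5$ and $p\nmid c'$. If $t(z)$ is not constant modulo $p$, then $t(z)^2-4$ has at most $4<p$ roots modulo $p$. If it is constant, then $p\mid c$ and $a\equiv d\equiv\pm1$. By the choice of $k$ we then have $A\equiv\pm1$, and $t(z)\equiv\pm t_B\not\equiv\pm2$.

Thus $t(z)^2-4$ has no fixed square divisor on $N\FZ$. Its irreducible factors have degree at most $2$, so it is square free for infinitely many $z\in N\FZ$. Since $t(z)\to+\infty$, a large such $z$ gives $\gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
The number $D_n=t_n^2-4$ is square free and congruent to $1$ modulo $4$. So $Q_{\gamma_n}$ is a norm form of an ideal $\fb_n$ of $\FQ(\sqrt{D_n})$, and its fundamental automorph is $\gamma_n$. Let $q>1$. For $n\le j$, formula \eqref{siegel} gives
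$$L(0,\chi,\fb_n)=\Psi\big(W_j(n),\chi\circ Q_{W_j(n)}\big).$$
The second argument depends only on $n$ modulo $q$. Hence the value is linear on each class modulo $q$ for $n\le j$, and $j$ is arbitrary. Finally $12q^2L(0,\chi,\fb)\in\FZ[\chi]$ for every $\fb$, by the Bernoulli formula in \cite[\S2]{JL1}. Taking $k=0$ and $k=1$ shows that $A_\chi(r),B_\chi(r)\in\FZ[\chi]$.
\end{proof}

\section{The remaining case}

We expect $(\mathrm L_d)$ and $(\mathrm P_d)$ to be equivalent for every polynomial $f$, but we have not proved this when $\deg f\ge3$. Condition (U) enters only through Proposition \ref{stepII}. So, under (Sq), a counterexample would have polynomial values $\zeta(1-k,\fb_n)$ for all $k\ge2$ and $3$-adically analytic units as in Lemma \ref{analytic}. It would also satisfy $\log\epsilon_n\ge\eta n$, for some $\eta>0$, on a set of positive upper density. Theorem \ref{exotic} suggests that an argument excluding this has to use the polynomial size of the discriminant.

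\end{document}
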